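\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.3in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\one}{\mathbf{1}}

\title{Pluriclosed structures on Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an Oeljeklaus-Toma (OT) manifold $X(K,U)$, of any dimension and type, is pluriclosed if and only if $b_3=\binom{b_1}{3}+b_1$. This happens exactly when $K$ is a cubic extension of a totally real field and $U$ consists of units of relative norm one. We then extend Otiman's numerical criterion for pluriclosed metrics to $\ddb$-closed transverse $(p,p)$-forms, for every $p$ and every twist by a class in $H^1(X,\R)$, and we determine which cases occur. On a manifold of type $(s,t)$, twisted structures always exist for $p>t$, while for $p<t$ the only ones are the untwisted pluriclosed metrics. For $p=t$ their existence is decided by explicit inequalities on $U$. In particular, an OT manifold has a locally conformally pluriclosed metric if and only if it is pluriclosed or locally conformally K\"ahler.
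\end{abstract}

\maketitle

\section{Introduction}

The manifolds of Oeljeklaus and Toma \cite{OT} are compact non-K\"ahler manifolds attached to a number field and a group of units. Their special Hermitian metrics tend to be governed by multiplicative relations among the conjugates of these units. Otiman \cite{O} found the relations responsible for \emph{pluriclosed} metrics, those with $\ddb\Omega=0$. She also showed that in type $(2,2)$ they are detected by the third Betti number.

This leaves three questions. Which fields and groups of units satisfy the relations? Are the relations detected by topology in every dimension? What replaces them for forms of higher degree, or when the equation is required only up to local conformal factors? We answer these questions below, after fixing the notation.

\subsection{Definition of OT manifolds}
Let $K$ be a number field with real embeddings $\sigma_1,\dots,\sigma_s$ and non-real embeddings $\sigma_{s+j}$, $\sigma_{s+t+j}=\overline{\sigma}_{s+j}$ for $1\le j\le t$, where $s,t\ge1$. A rank $s$ subgroup $U$ of the group $\OO_K^{*,+}$ of totally positive units is \emph{admissible} if the vectors $(\log\sigma_1(u),\dots,\log\sigma_s(u))$, $u\in U$, form a full lattice in $\R^s$. The group $U\ltimes\OO_K$ acts on $\HH^s\times\C^t$ by
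\[
w_k\mapsto\sigma_k(u)w_k+\sigma_k(x),\qquad z_j\mapsto\sigma_{s+j}(u)z_j+\sigma_{s+j}(x),\qquad u\in U,\ x\in\OO_K .
\]
The quotient $X=X(K,U)$ is the \emph{OT manifold of type $(s,t)$}. It is compact, of dimension $n=s+t$, and $b_1(X)=s$ \cite{OT}.

Admissibility gives unique real numbers $b_{kj}$ such that
\[
|\sigma_{s+j}(u)|^2=\prod_{k=1}^s\sigma_k(u)^{b_{kj}},\qquad u\in U.
\]
We write $\mathbf b_j=(b_{1j},\dots,b_{sj})$ and $\mathbf b_J=\sum_{j\in J}\mathbf b_j$. Let $e_1,\dots,e_s$ be the standard basis of $\R^s$, and put $e_0=0$ and $\one=(1,\dots,1)$. Since the elements of $U$ have norm $1$,
\begin{equation}\label{norm}
\mathbf b_1+\dots+\mathbf b_t=-\one .
\end{equation}
Finally, let $y_k=\operatorname{Im}w_k$. The closed forms $\theta_a=-\sum_k a_k\,d\log y_k$, $a\in\R^s$, descend to $X$ and represent each class of $H^1(X,\R)$ exactly once.

\subsection{Pluriclosed structures on OT manifolds}
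By \cite[Theorem 1.1]{O}, as sharpened by Angella, Dubickas, Otiman and Stelzig \cite[Corollary 3]{ADOS}, $X$ admits a pluriclosed metric if and only if, after relabeling,
\begin{equation}\label{SKT}
s=t\quad\text{and}\quad\sigma_j(u)|\sigma_{s+j}(u)|^2=1\quad\text{for all }u\in U,\ 1\le j\le s.
\end{equation}
Dubickas \cite{D21} constructed such pairs $(K,U)$ for every $s$. The paper \cite{ADOS} also gives a cohomological characterization, which requires $s=t$, the values of three Hodge numbers and the surjectivity of a product in Dolbeault cohomology. We show that Betti numbers suffice, and we find all solutions of \eqref{SKT}.

\begin{theorem}\label{A}
For an OT manifold $X=X(K,U)$ of any type, the following are equivalent:
\begin{enumerate}
\item $X$ admits a pluriclosed metric;
\item $b_3(X)=\binom{b_1(X)}{3}+b_1(X)$;
\item $K$ is a cubic extension of a totally real field $F$, and $N_{K/F}(u)=1$ for all $u\in U$.
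\end{enumerate}
For every other OT manifold, $b_3-\binom{b_1}{3}$ is either $0$ or greater than $b_1$.
\end{theorem}

A real $(p,p)$-form is \emph{transverse} if it restricts to a positive volume form on every complex $p$-plane. A $\ddb$-closed transverse $(p,p)$-form is called a \emph{$p$-pluriclosed structure} (see \cite{Al}). Given a closed real one-form $\theta$, we call a transverse $(p,p)$-form $\Omega$ \emph{locally conformally $p$-pluriclosed with twist $\theta$} if $\ddb(e^{-f}\Omega)=0$ for every local primitive $f$ of $\theta$. Its existence depends only on the class of $\theta$, because $(\Omega,\theta)$ can be replaced by $(e^h\Omega,\theta+dh)$. For $p=1$ we obtain the metrics which are locally conformal to pluriclosed ones. They include the pluriclosed metrics and the locally conformally K\"ahler (lcK) metrics. (The term ``locally conformal SKT'' is used in \cite{DFFL} for a different condition.)

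Put $[x]=\min(\max(x,0),1)$. For $0\le r\le s$ define
\[
\PP_r=\Big\{\beta\in\R^s\ \Big|\ \sum_{l=0}^s[\beta_l]<r+1\ \text{ or }\ \beta_0,\dots,\beta_s\in\{0,1\}\Big\},\qquad\text{where }\beta_0:=r+1-\sum_{k=1}^s\beta_k .
\]
One checks directly that $\PP_0=\{e_0,\dots,e_s\}$ and $\PP_s=\R^s$.

\begin{theorem}\label{B}
Let $1\le p\le n-1$ and $a\in\R^s$. Then $X$ admits a locally conformally $p$-pluriclosed structure with twist $\theta_a$ if and only if
\[
a-\mathbf b_J\in\PP_{p-|J|}\qquad\text{for all }J\subseteq\{1,\dots,t\}\text{ with }p-s\le|J|\le p .
\]
\end{theorem}

For $p=1$ and $a=0$ the condition says that each $-\mathbf b_j$ is one of $e_0,\dots,e_s$, which is the criterion of \cite{O}. The next theorem determines when the condition can be met.

\begin{theorem}\label{C}
Let $X=X(K,U)$ be of type $(s,t)$ and let $1\le p\le n-1$.
\begin{enumerate}
\item If $p>t$, then $X$ admits a locally conformally $p$-pluriclosed structure.
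\item If $p<t$, then $X$ admits one if and only if $p=1$ and $X$ is pluriclosed. The twist is then necessarily exact.
\item If $p=t$, then $X$ admits one if and only if there is $v\in\{0,\dots,s\}$ such that
\[
e_v+\mathbf b_I\in\PP_{|I|}\qquad\text{for all }I\subseteq\{1,\dots,t\}\text{ with }1\le|I|\le s-1 .
\]
This always holds if $s=1$ or $t=1$. If $s,t\ge2$, then for every field $K$ it holds for some admissible $U$ and fails for others.
\item $X$ admits an untwisted $p$-pluriclosed structure if and only if $p=n-1$, or $p=1$ and $X$ is pluriclosed.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{D}
An OT manifold admits a locally conformally pluriclosed metric if and only if $t=1$ or it satisfies the conditions of Theorem \ref{A}.
\end{corollary}

Part (2) of Theorem \ref{C} contains two earlier rigidity theorems. One is the equality $s=t$ in \eqref{SKT}. The other is the absence of lcK metrics for $t\ge2$, completed by Deaconu and Vuletescu \cite{DV} after \cite{OT,V,D14}. (For $t=1$ lcK metrics exist by \cite{OT}.) Short proofs of these two theorems were given by Deaconu \cite{De} and Kanda \cite[Appendix]{K}. From \cite{D14,DV,ADOS} we borrow the device of moving a multiplicative relation by the Galois group and then taking absolute values.

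Part (4) extends to all transverse forms the result \cite[Proposition 4]{ADOS} that no Hermitian metric satisfies $\ddb\Omega^p=0$ with $2\le p\le n-2$. As there, our obstructions come from explicit test forms, a method going back to Harvey and Lawson \cite{HL}. Theorem \ref{B} shows that a suitable family of test forms accounts for every obstruction. We do not study whether the twisted structures with $p\ge t$ can be chosen to be powers of metrics.

\section{Preliminaries: relations and automorphic forms}

\subsection{Relations}
Let $\Sigma$ be the set of embeddings of $K$. A \emph{relation} is a formal sum $R=\sum_{\sigma\in\Sigma}R_\sigma\,\sigma$ with integer coefficients such that $\prod_\sigma\sigma(u)^{R_\sigma}=1$ for all $u\in U$. The group $\mathcal G=\operatorname{Gal}(\overline\Q/\Q)$ acts transitively on $\Sigma$ and maps relations to relations. By admissibility, no non-zero relation involves only real embeddings.

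Let $\rho_q$ be the number of $q$-element subsets of $\Sigma$ whose sum is a relation. Istrati and Otiman \cite[Theorem 3.1]{IO} proved that $b_m(X)=\sum_q\binom{s}{m-q}\rho_q$. We have $\rho_0=1$ and, by transitivity, $\rho_1=0$. The subsets counted by $\rho_3$ will be called \emph{triples}. The first assertion below is known (see \cite{APV}), but it comes with the same proof as the second.

\begin{lemma}\label{triples}
We have $\rho_2=0$, and every triple contains at most one real embedding.
\end{lemma}

\begin{proof}
Let $K'=\Q(U)$. The restrictions of $\sigma_1,\dots,\sigma_s$ to $K'$ are distinct, so $\sigma_1|_{K'}$ has exactly one real extension to $K$. Hence $[K:K']$ is odd, and every real embedding of $K'$ has a real extension to $K$. Thus an embedding which is real-valued on $U$ agrees on $U$ with some $\sigma_m$, $m\le s$.

If $\rho_2\ne0$, then after applying $\mathcal G$ there is a relation $\sigma_1+\tau$. A triple with two real embeddings gives a relation $\sigma_k+\sigma_l+\tau$ with $k,l\le s$. In both cases $\tau$ is real-valued on $U$, so we may replace it by a real embedding. This produces a non-zero relation among real embeddings, which is impossible.
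\end{proof}

\subsection{Automorphic forms}
For a $(1,0)$-form $\varphi$ we write $|\varphi|^2=\ii\varphi\wedge\overline\varphi$. A form is \emph{strongly positive} if at each point it is a non-negative combination of products of forms $|\varphi|^2$. Products of semipositive $(1,1)$-forms are strongly positive. The product of a transverse form with a non-zero strongly positive form of complementary degree is a positive volume form.

For $\lambda\in\R_{>0}^s$ and $\beta\in\R^s$ put $\lambda^\beta=\prod_k\lambda_k^{\beta_k}$. A form on $\HH^s$ has \emph{weight} $\beta$ if it is multiplied by $\lambda^\beta$ under pull-back by each map $(w_k)\mapsto(\lambda_kw_k+x_k)$, $x_k\in\R$. The function $y^\beta$ has weight $\beta$, and the forms $\omega_k=dw_k/y_k$ have weight $0$.

A form on $\HH^s\times\C^t$ is \emph{$a$-automorphic} if it is multiplied by $\prod_k\sigma_k(u)^{a_k}$ under pull-back by each $(u,x)\in U\ltimes\OO_K$. A form of weight $\beta$ is $\beta$-automorphic, and the closed form
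\[
\nu_J=\bigwedge_{j\in J}|dz_j|^2
\]
is $\mathbf b_J$-automorphic. Multiplication by $y^a$ identifies the locally conformally $p$-pluriclosed structures on $X$ with twist $\theta_a$ with the $a$-automorphic, $\ddb$-closed, transverse $(p,p)$-forms on $\HH^s\times\C^t$.

\section{Pluriclosed metrics}

\begin{proof}[Proof of Theorem \ref{A}]
By the formula for the Betti numbers and Lemma \ref{triples}, $b_3-\binom s3=\rho_3$. By transitivity, every embedding lies in the same number $h$ of triples. No triple contains two real embeddings, so
\begin{equation}\label{count}
3\rho_3=h(s+2t),\qquad \rho_3\ge hs .
\end{equation}
In particular $\rho_3=0$ or $\rho_3\ge s$. The last assertion of the theorem will therefore follow from the equivalences.

$(1)\Rightarrow(2)$. By \eqref{SKT}, $s=t$ and $\{\sigma_1,\sigma_{s+1},\overline\sigma_{s+1}\}$ is a triple. Let $\{\sigma_1,\tau,\tau'\}$ be any triple containing $\sigma_1$. Then $\tau\in\{\sigma_{s+i},\overline\sigma_{s+i}\}$ and $\tau'\in\{\sigma_{s+j},\overline\sigma_{s+j}\}$ for some $i,j$. Taking absolute values and using \eqref{SKT}, we get $\sigma_1^2=\sigma_i\sigma_j$ on $U$. Thus $i=j=1$, so $h=1$ and $\rho_3=s$.

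$(2)\Rightarrow(3)$. If $\rho_3=s$, then $h=1$ by \eqref{count}. So the $s$ triples partition $\Sigma$, each contains one real embedding, and $\mathcal G$ permutes them. Let $T$ be the triple containing $\sigma_1$. Its stabilizer in $\mathcal G$ is transitive on $T$ and contains the stabilizer of $\sigma_1$ with index $3$. By Galois theory its fixed field is $\sigma_1(F)$ for a subfield $F\subset K$ with $[K:F]=3$, and the triples are the fibres of the restriction of embeddings to $F$. Each fibre contains a real embedding, so $F$ is totally real. Moreover $\sigma_1(N_{K/F}(u))=\prod_{\sigma\in T}\sigma(u)=1$ for $u\in U$.

$(3)\Rightarrow(1)$. The three extensions to $K$ of an embedding of $F$ form a triple, which is stable under complex conjugation. By Lemma \ref{triples} it consists of one real embedding and a conjugate pair. This is \eqref{SKT}.
\end{proof}

\subsection{The list of all pluriclosed OT manifolds}

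\begin{corollary}
Let $F$ be a totally real field of degree $s$, and let $K/F$ be a cubic extension in which every embedding of $F$ has exactly one real extension. Then
\[
U_0=\{u\in\OO_K^*\mid N_{K/F}(u)=1\}
\]
is admissible. The pluriclosed OT manifolds are exactly the manifolds $X(K,U)$ with $K/F$ of this form and $U$ of finite index in $U_0$. Any two pluriclosed OT manifolds defined by the same labeled field $K$ have a common finite cover.
\end{corollary}

\begin{proof}
The field $K$ has signature $(s,s)$. The norm is the cubing map on $\OO_F^*$, so by Dirichlet's theorem $U_0$ has rank $(2s-1)-(s-1)=s$. With a suitable labeling, $\sigma_j(u)=|\sigma_{s+j}(u)|^{-2}>0$ for $u\in U_0$. Thus the logarithmic embedding
\[
u\mapsto\big(\log\sigma_1(u),\dots,\log\sigma_s(u),\,2\log|\sigma_{s+1}(u)|,\dots,2\log|\sigma_{2s}(u)|\big)
\]
maps $U_0$ isomorphically onto a discrete subgroup of rank $s$ of $\{(x,-x)\mid x\in\R^s\}$. Hence $U_0$ is admissible, and so are its subgroups of finite index. The list is complete by Theorem \ref{A} and its proof. Finally, $F$ is the maximal totally real subfield of $K$, so $U_0$ depends only on $K$.
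\end{proof}

For example, $K=F(\sqrt[3]{2})$ works for every totally real field $F$, which recovers the existence theorem of \cite{D21}. Toma's example in \cite[Section 3.1]{O} is a cubic extension of $\Q(\sqrt2)$.

\section{The numerical criterion}

We first solve the problem on $\HH^s$, one weight at a time. It is convenient to add a zeroth coordinate. Put $y_0=1$, $\omega_0=0$ and
\[
E_d=\Big\{(\beta_0,\dots,\beta_s)\in\R^{s+1}\ \Big|\ \sum_l\beta_l=d\Big\},\qquad\Phi(\beta)=\sum_{l=0}^s[\beta_l].
\]
The weight associated with $\beta\in E_d$ is $(\beta_1,\dots,\beta_s)$. In this section $e_0,\dots,e_s$ denote the standard basis of $\R^{s+1}$, which is consistent with our earlier notation for weights. We regard $\PP_r$ as a subset of $E_{r+1}$ and write $x^+=\max(x,0)$. Note that for each $m$ the forms $\omega_l-\omega_m$, $l\neq m$, are a coframe on $\HH^s$.

\begin{lemma}\label{closed}
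Let $\delta\in E_1$ and $0\le m\le s$.
\begin{enumerate}
\item If all $\delta_l\ge0$, then $-4\ii\ddb y^\delta=y^\delta\sum_{k<l}\delta_k\delta_l|\omega_k-\omega_l|^2$ is semipositive.
\item If $\delta_l\le0$ for all $l\ne m$, then $4\ii\ddb y^\delta\ge y^\delta\sum_{l\ne m}|\delta_l|\,|\omega_l-\omega_m|^2$.
\item The form $\kappa_m=y_m\sum_l|\omega_l-\omega_m|^2$ is closed, positive definite and of weight $e_m$.
\end{enumerate}
In cases (1) and (2) the form is positive definite when no $\delta_l$ vanishes.
\end{lemma}

\begin{proof}
For a function $f$ of $y$ we have $4\ii\ddb f=\sum_{k,l}\frac{\partial^2f}{\partial y_k\partial y_l}\,\ii\,dw_k\wedge d\overline w_l$. Hence
\[
4\ii\ddb y^\delta=y^\delta\Big(\Big|\sum_l\delta_l\omega_l\Big|^2-\sum_l\delta_l|\omega_l|^2\Big).
\]
As $\sum\delta_l=1$, statement (1) is Lagrange's identity. For the same reason the right side is unchanged when every $\omega_l$ is replaced by $\omega_l-\omega_m$, which gives (2). Statement (3) follows from $4\ii\ddb\big(y_m\log(y_m/y_l)\big)=y_m|\omega_l-\omega_m|^2$.
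\end{proof}

\begin{lemma}\label{oneone}
Let $\beta\in E_2$, and suppose that $f:=\sum_{l\ne m}\beta_l^+<1$ for some $m$. Then $\HH^s$ carries a positive definite $\ddb$-closed $(1,1)$-form of weight $\beta$.
\end{lemma}

\begin{proof}
Write $\langle\varphi,\psi\rangle=\frac\ii2(\varphi\wedge\overline\psi+\psi\wedge\overline\varphi)$. For $0\le l\le s$ the real form
\[
\Psi_l:=\overline\partial(y^\beta\omega_l)+\partial(y^\beta\overline\omega_l)=y^\beta\Big\langle\omega_l,\ \omega_l-\sum_k\beta_k\omega_k\Big\rangle
\]
is $\ddb$-closed and has weight $\beta$. Put $\zeta_l=\omega_l-\omega_m$ and $Z=\sum_k\beta_k\zeta_k$. Since $\sum\beta_k=2$,
\[
\Psi_l-\Psi_m=y^\beta\langle\zeta_l,\zeta_l-Z\rangle .
\]
In the rest of the proof all sums run over $l\ne m$. Let $Z_\pm=\sum(\pm\beta_l)^+\zeta_l$, so that $Z=Z_+-Z_-$. By the Cauchy--Schwarz inequality, $|Z_+|^2\le f\sum\beta_l^+|\zeta_l|^2$. Therefore
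\[
\sum|\beta_l|\langle\zeta_l,\zeta_l-Z\rangle=\sum|\beta_l||\zeta_l|^2-|Z_+|^2+|Z_-|^2\ge(1-f)\sum|\beta_l||\zeta_l|^2 .
\]
We also have $\langle\zeta_l,\zeta_l-Z\rangle\ge\frac12|\zeta_l|^2-\frac12|Z|^2$, and $|Z|^2$ is bounded by a constant multiple of $\sum|\beta_l||\zeta_l|^2$. It follows that
\[
\sum|\beta_l|(\Psi_l-\Psi_m)+\epsilon\sum_{\beta_l=0}(\Psi_l-\Psi_m)
\]
is positive definite for small $\epsilon>0$.
\end{proof}

\begin{proposition}\label{alternative}
Let $0\le r\le s$ and $\beta\in\R^s$.
\begin{enumerate}
\item If $\beta\in\PP_r$, there is a $\ddb$-closed $(r,r)$-form $A$ of weight $\beta$ on $\HH^s$ which is a product of $r$ positive definite $(1,1)$-forms (a positive function if $r=0$).
\item If $\beta\notin\PP_r$, then $q:=s-r\geq1$, and there is a real $(q-1,q-1)$-form $\eta$ of weight $\one-\beta$ such that $\ii\ddb\eta$ is strongly positive and nowhere zero.
\end{enumerate}
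\end{proposition}

\begin{proof}
We regard $\beta$ as a point of $E_{r+1}$.

(1) If $\beta=e_{l_0}+\dots+e_{l_r}$, take $A=y_{l_0}\,\kappa_{l_1}\wedge\dots\wedge\kappa_{l_r}$. It is $\ddb$-closed because $y_{l_0}$ is pluriharmonic.

Now suppose that $\Phi(\beta)<r+1$. Let $M=\{l\mid\beta_l>1\}$ and $f=\sum_{l\notin M}\beta_l^+$, so that $\Phi(\beta)=|M|+f$. The set $M$ is not empty, since otherwise $\Phi(\beta)\ge\sum\beta_l=r+1$. Hence $1\le|M|\le r$. We argue by induction on $r$, the case $r=1$ being Lemma \ref{oneone}.

Let $r\ge2$. It suffices to find $\delta\in E_1$, with signs as in Lemma \ref{closed}(1) or (2), such that $\Phi(\beta-\delta)<r$. Indeed, since $\Phi$ is continuous, we may then perturb $\delta$ so that no coordinate vanishes and the sign conditions persist. One of the closed forms $\pm\ii\ddb y^\delta$ is then positive definite. Its product with the form given by induction for $\beta-\delta\in E_r$ is the required $A$.

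\emph{Case $|M|<r$.} We take $\delta\ge0$, vanishing on $M$. If $f\ge1$, put $\delta_l=\beta_l^+/f$ for $l\notin M$. Then $\Phi(\beta-\delta)=|M|+f-1<r$. If $f<1$, choose $\delta\in E_1$ with $\delta_l\ge\beta_l^+$ for $l\notin M$. Then $\Phi(\beta-\delta)=|M|<r$.

\emph{Case $|M|=r$.} Here $f<1$. Fix $\mu\in M$. Since $r\ge2$,
\[
f':=(\beta_\mu-1)+\sum_{l\notin M}\beta_l=r-\sum_{l\in M\setminus\{\mu\}}\beta_l<1 .
\]
Distribute the amount $\beta_\mu-1$ among the coordinates outside $M$, first raising the negative ones towards $0$. This gives a vector $x\ge0$, vanishing on $M$, with
\[
\sum_l x_l=\beta_\mu-1,\qquad\sum_{l\notin M}(\beta_l+x_l)^+=\max(f,f')<1 .
\]
Then $\delta=\beta_\mu e_\mu-x$ satisfies $\Phi(\beta-\delta)\le r-1+\max(f,f')<r$.

(2) We have $q\ge1$ because $\PP_s=\R^s$. Put $\delta_l=1-\beta_l$ for $0\le l\le s$. Then $\delta\in E_q$ and $\delta\notin\{0,1\}^{s+1}$. Since $[1-x]=1-[x]$, we also have $\Phi(\delta)\le q$.

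Let $M=\{l\mid\delta_l>1\}$, let $N$ be its complement, and put $q'=q-|M|$. Then $\sum_{l\in N}\delta_l^+\le q'<|N|$. So we can choose $g\in E_{q'}$, vanishing on $M$, with $\delta_l^+\le g_l\le1$ for $l\in N$. Define a closed $(q',q')$-form of weight $g$ by
\[
B=\bigwedge_{g_l=1}\kappa_l\quad\text{if }g\in\{0,1\}^{s+1},\qquad\qquad B=\big(-\ii\ddb y^{g/q'}\big)^{q'}\quad\text{otherwise}.
\]
In the second case $g$ has at least $q'+1$ non-zero coordinates. In both cases, by Lemma \ref{closed}, there are distinct $l_0,\dots,l_{q'}\in N$ such that each factor of $B$ dominates a positive multiple of $\sum_{i=1}^{q'}|\omega_{l_i}-\omega_{l_0}|^2$. In particular $B$ is strongly positive and nowhere zero.

If $M=\emptyset$, then $g\ge\delta$ and both vectors lie in $E_q$, so $g=\delta\notin\{0,1\}^{s+1}$. We take $\eta=-y^{\delta/q}(-\ii\ddb y^{\delta/q})^{q-1}$, for which $\ii\ddb\eta=B$.

If $M\ne\emptyset$, let $x_l=g_l-\delta_l\ge0$ for $l\in N$, and $x_l=0$ for $l\in M$. The sum of the $x_l$ is $\xi:=\sum_{\mu\in M}(\delta_\mu-1)>0$. For $\mu\in M$ put
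\[
\delta^\mu=\delta_\mu e_\mu-\frac{\delta_\mu-1}{\xi}\,x\ \in E_1,\qquad\text{so that}\qquad\delta=g+\sum_{\mu\in M}\delta^\mu .
\]
Fix $l^*\in N$ with $x_{l^*}>0$. By Lemma \ref{closed}(2), $\ii\ddb y^{\delta^\mu}$ dominates a positive multiple of $|\omega_\mu-\omega_{l^*}|^2$. The one-forms $\omega_\mu-\omega_{l^*}$ ($\mu\in M$) and $\omega_{l_i}-\omega_{l_0}$ ($1\le i\le q'$) are linearly independent. Hence
\[
B\wedge\bigwedge_{\mu\in M}\ii\ddb y^{\delta^\mu}
\]
is strongly positive and nowhere zero. We obtain $\eta$ by replacing one factor $\ii\ddb y^{\delta^\mu}$ with $y^{\delta^\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that the condition holds. For each $J$ with $0\le p-|J|\le s$, let $A_J$ be the form given by Proposition \ref{alternative}(1) for $r=p-|J|$ and $\beta=a-\mathbf b_J$. Then
\[
\Omega=\sum_JA_J\wedge\nu_J
\]
is $a$-automorphic and $\ddb$-closed. Put $\kappa=\sum_k|\omega_k|^2$. At a given point, every $A_J-c\kappa^{p-|J|}$ is strongly positive for small $c>0$. Hence $\Omega-c'(\kappa+\sum_j|dz_j|^2)^p$ is strongly positive for small $c'>0$, and $\Omega$ is transverse.

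Conversely, let $\Omega$ be an $a$-automorphic, $\ddb$-closed, transverse $(p,p)$-form. Suppose that $\beta=a-\mathbf b_J\notin\PP_r$ for some $J$ with $r=p-|J|\in\{0,\dots,s\}$. Take $\eta$ from Proposition \ref{alternative}(2) and put $T=\eta\wedge\nu_{J^c}$. This form has bidegree $(n-p-1,n-p-1)$. By \eqref{norm} it is automorphic with exponent
\[
\one-a+\mathbf b_J+\mathbf b_{J^c}=-a .
\]
The product of any derivative of $\Omega$ with any derivative of $T$ therefore descends to $X$. Stokes' theorem gives
\[
\int_X\Omega\wedge\ii\ddb T=\int_X\ii\ddb\Omega\wedge T=0 .
\]
But $\ii\ddb T=\ii\ddb\eta\wedge\nu_{J^c}$ is strongly positive and nowhere zero, so the first integral is positive. This is a contradiction.
\end{proof}

\section{Locally conformally pluriclosed structures}

We now solve the conditions of Theorem \ref{B}, working again in $\R^s$ with $e_0=0$. For $p<t$ we need only the subsets with $|J|=p$. The following lemma is a variant of the known description of Boolean functions of degree one on a slice of the cube (see \cite{F}).

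\begin{lemma}\label{slice}
Let $1\le p<t$, and suppose that $v_J:=a-\mathbf b_J\in\{e_0,\dots,e_s\}$ whenever $|J|=p$. Then there are $\varepsilon=\pm1$, $c\in\R^s$ and a map $k\colon\{1,\dots,t\}\to\{0,\dots,s\}$ such that
\begin{equation}\label{shape}
\mathbf b_j=c-\varepsilon\,e_{k(j)}\qquad\text{for all }j .
\end{equation}
\end{lemma}

\begin{proof}
For $p=1$ this holds with $\varepsilon=1$. For $p=t-1$ it holds with $\varepsilon=-1$, by \eqref{norm}.

Let $2\le p\le t-2$. Given distinct $i,i',j,j'$, choose a set $L$ of $p-2$ further indices. Then
\[
v_{L\cup\{i,j\}}+v_{L\cup\{i',j'\}}=v_{L\cup\{i,j'\}}+v_{L\cup\{i',j\}} .
\]
Since $e_0,\dots,e_s$ are affinely independent, the first term on the left equals one of the terms on the right. So $\mathbf b_j=\mathbf b_{j'}$ or $\mathbf b_i=\mathbf b_{i'}$.

Thus the graph joining $i$ and $j$ when $\mathbf b_i\ne\mathbf b_j$ has no two disjoint edges. If it has an edge, it has no isolated vertex, and since $t\ge4$ it is a star. So all the $\mathbf b_j$ coincide, with at most one exception. Any difference $\mathbf b_i-\mathbf b_j$ is a difference of two vectors $v_J$. Hence \eqref{shape} holds with $\varepsilon=1$.
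\end{proof}

\begin{proposition}\label{rigid}
If $t\ge2$ and \eqref{shape} holds, then $s=t$ and, after relabeling, $\mathbf b_j=-e_j$ for all $j$.
\end{proposition}

\begin{proof}
For $0\le l\le s$ let $m_l$ be the number of $j$ with $k(j)=l$. By \eqref{norm}, $c_l=(\varepsilon m_l-1)/t$ for $1\le l\le s$.

For a relation $R$ and $1\le l\le s$, let $R_l$ be the coefficient of $\sigma_l$. Let $C$ be the sum of the coefficients of all non-real embeddings. Let $C_l$ be the sum of the coefficients of $\sigma_{s+j}$ and $\overline\sigma_{s+j}$ over the $j$ with $k(j)=l$. Taking logarithms of absolute values in the relation and using admissibility, we get $2R_l+c_lC-\varepsilon C_l=0$. That is,
\begin{equation}\label{key}
t\,(2R_l-\varepsilon C_l)=(1-\varepsilon m_l)\,C,\qquad1\le l\le s .
\end{equation}

Consider the formal sums
\[
\lambda_j=\sigma_{s+j}+\overline\sigma_{s+j}+\varepsilon\,\sigma_{k(j)},
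\]
where the last term is omitted if $k(j)=0$. By \eqref{shape}, the character of $U$ defined by $\lambda_j$ does not depend on $j$. So for $i\neq j$ the difference $\lambda_i-\lambda_j$ is a non-zero relation. Its non-zero coefficients are $\pm1$, with at most three of each sign. We apply \eqref{key} to Galois conjugates of these relations, using the fact that any chosen term can be moved to any chosen real embedding.

\smallskip
\emph{Step 1: $m_l\ge1$ for $1\le l\le s$.} Suppose that $m_l=0$, and take a conjugate of $\lambda_1-\lambda_2$ with $R_l=1$. Then $C_l=0$, and \eqref{key} gives $C=2t\ge4$. This contradicts $C\le3$.

\smallskip
\emph{Step 2: the map $k$ is injective.} Suppose that $k(i)=k(j)$ with $i\ne j$. Then $\lambda_i-\lambda_j$ has exactly two coefficients $+1$ and two coefficients $-1$. Take a conjugate with $R_1=1$. Both $C$ and $C_1$ lie between $-2$ and $1$.

If $\varepsilon=1$, then \eqref{key} reads $t(2-C_1)=(m_1-1)(-C)$, where $0\le m_1-1<t$. The left side is at least $t$, which forces $C=-2$. Then both positive terms are real, so $C_1\le0$. Now the left side is at least $2t$ and the right side is less than $2t$.

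If $\varepsilon=-1$, then \eqref{key} reads $t(2+C_1)=(m_1+1)C$, so $C\in\{0,1\}$. If $C=0$, then $C_1=-2$. Both negative terms are then non-real, which gives $C\le-1$. If $C=1$, then both negative terms are real, so $C_1\ge0$ and $2t\le m_1+1\le t+1$. Every case is contradictory.

\smallskip
We now know that $m_1=\dots=m_s=1$, that $m_0\le1$, and that $t=s+m_0$. Note also that no $\mathbf b_j$ vanishes, for otherwise $\sigma_{s+j}+\overline\sigma_{s+j}$ would be a relation, against Lemma \ref{triples}. If $\varepsilon=1$, then $c=0$, so $m_0=0$ and we are done. From now on let $\varepsilon=-1$. Then $c=-\frac2t\one$, and \eqref{key} becomes
\begin{equation}\label{key2}
t\,(2R_l+C_l)=2C,\qquad\text{with }|C_l|\le2 .
\end{equation}

\emph{Step 3: $m_0=0$.} Suppose that $k(i)=0$, so that $t=s+1$. If $t=2$, then $s=1$ and the index $j\neq i$ has $\mathbf b_j=0$, which is excluded. So $t\ge3$. For $j\ne i$, the relation $\lambda_i-\lambda_j$ has three coefficients $+1$ and two coefficients $-1$. Take a conjugate with $R_1=-1$. Then $C\ge-1$, and $2C=t(C_1-2)$ is a non-positive multiple of $t$. Hence $C=0$ and $C_1=2$. The real coefficients then sum to $1$, so at least two of them equal $+1$. Together with $C_1=2$, this gives four positive coefficients, a contradiction.

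\smallskip
\emph{Step 4: conclusion.} Now $s=t$, and we relabel so that $k(j)=j$. If $t=2$, then $\mathbf b_1=-e_2$ and $\mathbf b_2=-e_1$, as required. We show that $t\ge3$ is impossible.

Let $R$ be a conjugate of some $\lambda_i-\lambda_j$, with $R_1=1$. Its coefficients sum to zero, so $\sum_lR_l=-C$, while $\sum_lC_l=C$. Summing \eqref{key2} over $l$ gives $-tC=2tC$. Thus $C=0$ and $C_l=-2R_l$ for all $l$. In particular $C_1=-2$, and there is $l$ with $R_l=-1$ and $C_l=2$. This accounts for all six terms of $R$, so $R=\lambda_l-\lambda_1$.

Choose $\gamma\in\mathcal G$ with $\gamma\sigma_{s+1}=\sigma_1$. By the previous paragraph,
\[
\gamma(\lambda_1-\lambda_2)=\lambda_l-\lambda_1,\qquad\gamma(\lambda_1-\lambda_3)=\lambda_{l'}-\lambda_1
\]
for some distinct $l,l'\ne1$. Both left sides have coefficient $+1$ at $\gamma(\overline\sigma_{s+1})$, which is different from $\sigma_1$. But $\sigma_1$ is the only embedding at which both right sides have coefficient $+1$. This is a contradiction.
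\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We apply Theorem \ref{B}, together with the following observation. If $r\ge1$ and $\beta_1,\dots,\beta_s<0$, then $\sum_{l=0}^s[\beta_l]=1$, so $\beta\in\PP_r$.

(1) If $p>t$, then $p-|J|\ge1$ for every $J$. It suffices to choose $a$ so negative that all the vectors $a-\mathbf b_J$ have negative coordinates.

(2) Let $p<t$, and suppose that a structure with twist $\theta_a$ exists. Then $a-\mathbf b_J\in\PP_0=\{e_0,\dots,e_s\}$ whenever $|J|=p$. By Lemma \ref{slice} and Proposition \ref{rigid}, we may assume that $s=t$ and $\mathbf b_j=-e_j$. This is \eqref{SKT}, so $X$ is pluriclosed.

Fix $J$ with $|J|=p$, and let $i\in J$ and $j\notin J$. Exchanging $i$ for $j$ shows that both $v_J=a-\mathbf b_J$ and $v_J-e_i+e_j$ lie in $\{e_0,\dots,e_s\}$. Therefore $v_J=e_i$. As $i\in J$ was arbitrary, $p=1$. Then $a+e_i=e_i$, so $a=0$. The converse is clear.

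(3) Let $p=t$. By \eqref{norm}, the condition for $J=\{1,\dots,t\}$ says that $a=e_v-\one$ for some $v$. For general $J$ and $I=J^c$ we then have $a-\mathbf b_J=e_v+\mathbf b_I$ and $p-|J|=|I|$. Since $\PP_s=\R^s$, this gives the stated criterion.

The criterion is empty if $s=1$. It holds with $v=0$ whenever all $b_{kj}$ are negative, in particular if $t=1$. If $s\ge2$ and $b_{11},b_{21}>1$, it fails for $I=\{1\}$ and every $v$, because $e_v+\mathbf b_1$ has two coordinates greater than $1$.

For $s,t\ge2$, each of these two conditions defines a non-empty open subset of the affine space of matrices $(b_{kj})$ satisfying \eqref{norm}. It remains to see that, for fixed $K$, the matrices of admissible groups are dense in this space. The graph $\{(x,x\cdot\mathbf b_1,\dots,x\cdot\mathbf b_t)\mid x\in\R^s\}$ of such a matrix lies in the hyperplane of $\R^{s+t}$ where the coordinates sum to zero. The logarithmic image of $\OO_K^{*,+}$ is a full lattice in this hyperplane. Approximate a basis of the graph by rational multiples of lattice vectors. The corresponding units generate an admissible group whose matrix is as close as we wish to the given one.

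(4) For $p=n-1$, the $(n-1)$-st power of a Gauduchon metric is such a structure. The case $p<t$ follows from (2). If $t\le p\le n-2$, take $a=0$, $J=\{1,\dots,t\}$ and $r=p-t\le s-2$. Then $\beta=-\mathbf b_J=\one$ and $\beta_0=r+1-s<0$. So $\sum_l[\beta_l]=s>r+1$, and $\beta\notin\PP_r$.
\end{proof}

Corollary \ref{D} is the case $p=1$ of parts (2) and (3).

\begin{remark}
For $p>t$ the structure can even be chosen locally conformally closed. With $a$ as in the proof of (1) and $r=p-|J|$, take $A_J=(\ii\ddb y^{(a-\mathbf b_J)/r})^r$ in the proof of Theorem \ref{B}. These forms are closed, and their factors are positive definite by Lemma \ref{closed}(2) with $m=0$.
\end{remark}

\end{document}
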